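\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title[SSF, band crossings and trapping]
{Spectral shift function for perturbed periodic Schr\"odinger operators: band crossings and trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

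\begin{document}

\begin{abstract}
Let $\xi_h$ be the spectral shift function of the pair $\big(P_0+\varphi(hx),P_0\big)$, where $P_0=-\Delta+V$ is a periodic Schr\"odinger operator on $\R^n$ and $\varphi$ decays like $|x|^{-\delta}$, $\delta>n$. We prove that $\xi_h'$ has a complete pointwise expansion in powers of $h$ at every non-trapping energy outside a locally finite set which depends only on $V$. The bands may cross in an arbitrary way, and no virial inequality is assumed. We then ask whether the non-trapping condition is necessary. For $V=0$ and $\varphi$ compactly supported, it is necessary when $n=1$, but not when $n\ge3$: we construct a potential for which the complete expansion holds on a whole interval of trapping energies.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the pointwise behaviour, as $h\searrow0$, of the spectral shift function (SSF) for
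\begin{equation}
P(h)=P_0+\varphi(hx),\qquad P_0=-\Delta_x+V(x).
\end{equation}
The potential $V\in C^\infty(\R^n;\R)$ has a lattice $\Gamma$ of periods. The external field $\varphi$ is real, smooth, and decays like $|x|^{-\delta}$ with $\delta>n$. The derivative of the SSF $\xi_h$ is the distribution given by
\begin{equation}
\tr\big[f(P(h))-f(P_0)\big]=-\la\xi_h',f\ra,\qquad f\in C_0^\infty(\R).
\end{equation}
In the sense of distributions one always has
\begin{equation}\label{expansion}
\xi_h'(\mu)\sim h^{-n}\sum_{j\ge0}\gamma_j(\mu)h^j .
\end{equation}
The problem is to find the energies $\mu$ at which \eqref{expansion} holds pointwise.

For $V=0$, Robert and Tamura \cite{RT} proved that it does at every positive non-trapping energy. A stationary proof is given in \cite{DZ2}. Assal, Dimassi and Fujii\'e \cite{ADF} treated $-h^2\Delta$ plus a matrix potential whose eigenvalues may cross, assuming that a scalar escape function exists. At trapping energies the available results are of another kind, such as Weyl laws with a remainder or Breit--Wigner formulas; see \cite{DG,BMR} and their references.

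For $V\ne0$, Dimassi \cite{Di} obtained the pointwise expansion for analytic $\varphi$, in a region free of resonances. Dimassi and Zerzeri \cite{DZ} removed the analyticity, and Dimassi and Duong \cite{DD} studied two-scale perturbations. The theorem of \cite{DZ} has two restrictive hypotheses. First, the Bloch eigenvalue $\lambda(k)$ must be simple on the whole energy surface. This excludes conical points, and for $n\ge2$ it can exclude whole intervals of energies, however small $\varphi$ is. Second, the particular function $r\cdot\nabla\lambda(k)$ must increase along the flow of $\lambda(k)+\varphi(r)$.

We remove the first hypothesis and replace the second by the absence of bounded classical trajectories (Theorem \ref{main}). At a band crossing the trajectories are defined by a differential inclusion. The only other condition is that the energy avoid a locally finite set depending on $V$ alone. The limiting absorption theorem of \cite{DZ} extends in the same way (Theorem \ref{lap}). In contrast with \cite{ADF}, the escape function is constructed from the dynamics, and the unperturbed operator may itself have an arbitrary band structure.

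One may then expect \eqref{expansion} to hold pointwise \emph{only} at non-trapping energies. We show that this is false in every dimension $n\ge3$, already in the setting of Robert and Tamura (Theorem \ref{converse}). The counterexample rests on a second sufficient condition, which allows trapping (Theorem \ref{criterion}). These two theorems concern $V=0$ and compactly supported $\varphi$. In that setting non-trapping is necessary for $n=1$. We do not settle the case $n=2$.

Section \ref{statements} contains the definitions, the results and a sketch of the method. In Section \ref{proofs} we fix the calculus (Subsection \ref{notations}), construct the escape function (Subsection \ref{s:escape}) and prove a Mourre estimate (Subsection \ref{s:mourre}). The limiting absorption theorem and the pointwise expansion follow in Subsections \ref{s:lap} and \ref{s:main}. Subsections \ref{s:criterion} and \ref{s:converse} deal with trapping energies.

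\section{Statements}\label{statements}

\subsection{Preliminaries}

Let $\Gamma^*$ be the dual lattice, $\T=\R^n/\Gamma$ and $\T^*=\R^n/\Gamma^*$. The Bloch transform decomposes $P_0$ into the operators
$$
H(k)=(D_y+k)^2+V(y)\quad\text{on }L^2(\T),
$$
with eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$. The integrated density of states is $\mathcal N(E)=(2\pi)^{-n}\sum_p\operatorname{vol}\{k\in\T^*;\ \lambda_p(k)\le E\}$. We define the set of \emph{group velocities} at $(k,E)$ as the convex hull
\begin{equation}
\cW(k,E)=\operatorname{conv}\big\{2\la(D_y+k)u,u\ra;\ H(k)u=Eu,\ \|u\|=1\big\}\subset\R^n .
\end{equation}
It is $\Gamma^*$-periodic in $k$. It is empty if $E$ is not an eigenvalue of $H(k)$, and equals $\{\nabla\lambda_p(k)\}$ if $E=\lambda_p(k)$ is simple. By the theorems of Rellich and Carath\'eodory,
\begin{equation}\label{graph}
\{(k,E,v)\in\T^*\times J\times\R^n;\ v\in\cW(k,E)\}\quad\text{is compact for every compact }J\subset\R .
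\end{equation}

\begin{definition}
a) The set of \emph{thresholds} is $\mathcal T=\{E;\ 0\in\cW(k,E)\text{ for some }k\}$.

b) A \emph{trajectory of energy $\mu$} is a Lipschitz curve $(r(t),k(t))$ in $\R^n\times\T^*$ such that
\begin{equation}\label{inclusion}
\dot r\in\cW\big(k,\mu-\varphi(r)\big),\qquad\dot k=-\nabla\varphi(r)\qquad\text{for almost every }t.
\end{equation}

c) The energy $\mu$ is \emph{non-trapping} if no trajectory of energy $\mu$ defined on all of $\R$ is bounded.
\end{definition}

Where the eigenvalue is simple, \eqref{inclusion} is the Hamiltonian system of $\lambda_p(k)+\varphi(r)$. At a crossing, a trajectory may pass from one band to another. The next fact is close to the discreteness of the thresholds of G\'erard and Nier \cite{GN}.

\begin{proposition}\label{thresholds}
Every bounded interval contains only finitely many points of $\mathcal T$.
\end{proposition}

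\subsection{Results}

Let $I$ be a compact interval. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\varphi\in C^\infty(\R^n;\R)$, and there is $\delta>n$ such that $|\partial^\alpha\varphi(r)|\le C_\alpha\la r\ra^{-\delta-|\alpha|}$ for all $\alpha$.
\item[(H2)] $I\cap\mathcal T=\emptyset$.
\item[(H3)] Every $\mu\in I$ is non-trapping.
\end{itemize}
We shall use the weak asymptotics of \cite[Theorem 2.2]{DZ}. Under (H1) alone, there are distributions $\gamma_j$ such that
\begin{equation}\label{weak}
\la\xi_h',f\ra\sim h^{-n}\sum_{j\ge0}\la\gamma_j,f\ra h^j\qquad\text{for every }f\in C_0^\infty(\R),
\end{equation}
and $\gamma_0=\frac{d}{d\mu}\int\big(\mathcal N(\mu)-\mathcal N(\mu-\varphi(r))\big)\,dr$.

\begin{theorem}[Pointwise asymptotics]\label{main}
Assume {\rm(H1)--(H3)}. Then the $\gamma_j$ are smooth near $I$, so is $\xi_h$ for small $h$, and for all $m,N\in\mathbb N$,
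$$
\sup_{\mu\in I}\Big|\partial_\mu^m\Big(\xi_h'(\mu)-h^{-n}\sum_{j<N}\gamma_j(\mu)h^j\Big)\Big|=\cO(h^{N-n}).
$$
\end{theorem}

\begin{theorem}[Limiting absorption]\label{lap}
Assume {\rm(H1)--(H3)}, where now $\delta>0$ suffices. For every integer $l\ge1$ and every $\alpha>l-\frac12$, uniformly for $\mu\in I$ and $h$ small,
$$
\big\|\la hx\ra^{-\alpha}(P(h)-\mu\pm i0)^{-l}\la hx\ra^{-\alpha}\big\|=\cO(h^{-l}).
$$
\end{theorem}

\begin{remark}
(1) In \cite{DZ} the energies are simple and non-critical, which implies (H2). The remaining hypothesis there is the positivity, on the energy surface, of the Poisson bracket
$$
\{\lambda+\varphi,\ r\cdot\nabla\lambda\}=|\nabla\lambda(k)|^2-\nabla\varphi(r)\cdot\lambda''(k)\,r ,
$$
which implies (H3). (The last term is printed in \cite{DZ} as $r\nabla\varphi\,\Delta\lambda$. The two agree for $n=1$, and the bracket is what the commutator argument of \cite{DZ} requires.)

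(2) For every $V$ and every $I$ satisfying (H2), the hypothesis (H3) holds as soon as $\|\varphi\|_\infty+\||r|\nabla\varphi\|_\infty$ is small enough, whatever the multiplicities. Indeed, the function $G_0$ of Proposition \ref{escape} then increases at a rate at least $1$ along all trajectories.

(3) For $V=0$ we take $\Gamma$ so fine that $|k|^2$ is the only band at the energies considered. The trajectories are then the usual ones, and Theorem \ref{main} is the theorem of \cite{RT}.
\end{remark}

For the last two results, let $V=0$, $\varphi\in C_0^\infty(\R^n;\R)$ and $I\subset\,]0,\infty[$. In the variable $r=hx$ the operators become $\sP=-h^2\Delta+\varphi(r)$ and $\sP_0=-h^2\Delta$. Let $\Phi^t$ be the Hamiltonian flow of $p(r,k)=|k|^2+\varphi(r)$ on $\R^{2n}$; trapping now refers to this flow. A \emph{closed $\eps$-chain of length $m\ge1$} is a sequence $\rho_0,\dots,\rho_m=\rho_0$ in $\R^{2n}$ such that, for some $\tau\in[1,2]$,
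$$
|\Phi^\tau(\rho_i)-\rho_{i+1}|\le\eps,\qquad 0\le i<m .
$$

\begin{theorem}[Trapping energies]\label{criterion}
Suppose that for some $\kappa\ge0$ and $\beta>2\kappa$:
\begin{itemize}
\item[(T1)] $\|\chi(\sP-\mu-i0)^{-1}\chi\|=\cO(h^{-1-\kappa})$ uniformly for $\mu\in I$, for every $\chi\in C_0^\infty(\R^n)$;
\item[(T2)] for small $\eps$, no closed $\eps$-chain of length $m\le\eps^{-\beta}$ starts in $p^{-1}(I)$.
\end{itemize}
Then the conclusion of Theorem \ref{main} holds on every compact interval in the interior of $I$.
\end{theorem}

\begin{theorem}[The converse problem]\label{converse}
Let $V=0$.
\begin{itemize}
\item[a)] If $n=1$, $\varphi\in C_0^\infty(\R;\R)$ and $\xi_h'=\cO(h^{-1})$ uniformly on $I\subset\,]0,\infty[$, then every interior point of $I$ is non-trapping.
\item[b)] For every $n\ge3$ there are $\varphi\in C_0^\infty(\R^n;\R)$ and a compact interval in $]0,\infty[$, of positive length, on which every energy is trapping and the conclusion of Theorem \ref{main} holds.
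\end{itemize}
\end{theorem}

\subsection{Outline of the proofs}

By \eqref{weak} and interpolation, it is enough to bound $h^n\xi_h'$ in $C^\infty$. For Theorem \ref{main} we do this with no effective Hamiltonian and no parametrix.

A duality argument in the spirit of Sullivan \cite{Su} turns (H3) into a scalar escape function; see also \cite{BS} for Lyapunov functions of differential inclusions. As in G\'erard--Martinez \cite{GM}, its quantization is a conjugate operator. At infinity it is of the type used in \cite{GN}. Since a scalar symbol which is periodic in $k$ gives an operator commuting with $V$, the bands never have to be separated. We then apply the complex deformation of Jensen, Mourre and Perry \cite{JMP} to $P(h)$ and $P_0$ simultaneously, with two different conjugate operators. The trace of the difference of the resolvents is almost invariant under this deformation, which gives the bounds.

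For Theorem \ref{criterion} we estimate the Fourier transform of $\xi_h'$. Hypothesis (T1) controls times beyond $h^{-\kappa}$. For shorter times a wave packet follows $\eps$-chains with $\eps$ slightly larger than $h^{1/2}$, and by (T2) it does not return to its starting point. In the example, the trapped set is a union of invariant tori with badly approximable frequency ratios, placed at an inflection point of the potential. This gives $\kappa=1/5$ and any $\beta<1/2$. Trapping without periodic orbits is known for geodesic and Reeb flows \cite{BR,GRZ}. The resolvent bound uses the multiplier introduced by Christianson and Metcalfe \cite{CM} for a one-dimensional inflection point.

\section{Proofs}\label{proofs}

\subsection{Definitions and notations}\label{notations}

Constants are independent of $h$, and $\|\cdot\|_1$ is the trace norm. We write $P_1=P(h)$ and $[a_j]_0^1=a_1-a_0$.

Let $S^m$ be the space of $a\in C^\infty(\R^n\times\T^*)$ with $|\partial_r^\alpha\partial_k^\beta a|\le C_{\alpha\beta}\la r\ra^{m-|\alpha|}$, uniformly in $h$ if $a$ depends on $h$. For $a=\sum_{\gamma\in\Gamma}a_\gamma(r)e^{i\gamma\cdot k}$, the Weyl operator $\Op(a)=a^w(hx,D_x)$ is
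\begin{equation}\label{op}
\Op(a)u(x)=\sum_{\gamma\in\Gamma}a_\gamma\big(hx+\tfrac12h\gamma\big)\,u(x+\gamma).
\end{equation}
In particular,
\begin{equation}\label{exact}
[V,\Op(a)]=0,\qquad i[D_{x_l},\Op(a)]=h\Op(\partial_{r_l}a).
\end{equation}
In the variable $r=hx$ this is the usual $h$-Weyl quantization \cite{DS,Ho}. Thus, for $a\in S^m$ and $b\in S^{m'}$, we have $\Op(a)\Op(b)\in\Op(S^{m+m'})$ and
\begin{equation}\label{bracket}
\tfrac ih[\Op(a),\Op(b)]-\Op(\partial_ka\cdot\partial_rb-\partial_ra\cdot\partial_kb)\in h\Op(S^{m+m'-2}).
\end{equation}
Let $H^{s,t}$ be the space with norm $\|\la hx\ra^tu\|_{H^s}$. By \eqref{op}, $\Op(a):H^{s,t}\to H^{s,t-m}$ is uniformly bounded for $a\in S^m$. The Birman--Solomyak bound $\|f(x)g(D)\|_1\le C\|f\|_{\ell^1(L^2)}\|g\|_{\ell^1(L^2)}$, see \cite[Theorem 4.5]{Si}, gives for $\delta>n$
\begin{equation}\label{tracenorm}
\|T\|_1\le Ch^{-n}\|T\|_{L^2\to H^{2n,\delta}} .
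\end{equation}

\begin{lemma}\label{interpolation}
Let $J$ be an open interval. If $(h^n\xi_h')_{0<h\le h_0}$ is bounded in $C^\infty(J)$, then $\gamma_j\in C^\infty(J)$ and \eqref{expansion} holds in $C^\infty(J)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(J)$ and put $w_N(h)=h^{-N}\chi\big(h^n\xi_h'-\sum_{j<N}\gamma_jh^j\big)$, so that $w_N(h)=\chi\gamma_N+hw_{N+1}(h)$. By \eqref{weak} and the Banach--Steinhaus theorem, $w_N(h)$ is bounded in some $H^{-s_N}(\R)$.

Suppose that $\chi\gamma_j$ is smooth for $j<N$. Then $w_N(h)-w_N(h/2)$ is $\cO(h^{-N})$ in every $H^s$, and $\cO(h)$ in $H^{-s_{N+1}}$. By interpolation it is $\cO(h^{1/2})$ in every $H^s$. Summing over $h,h/2,h/4,\dots$, we get $w_N(h)-\chi\gamma_N=\cO(h^{1/2})$ in every $H^s$. Hence $\chi\gamma_N$ is smooth and $w_N(h)$ is bounded in every $H^s$. We conclude by induction on $N$.
\end{proof}

\subsection{Thresholds and escape function}\label{s:escape}

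\begin{proof}[Proof of Proposition \ref{thresholds}]
Suppose that $0\in\cW(k_m,E_m)$, with $(k_m,E_m)\to(k_*,E_*)$ and $E_m\ne E_*$. Near $k_*$, choose a real analytic family of isometries $\mathcal U(k)$ from $\mathbb C^N$ onto the spectral subspace of $H(k)$ for the eigenvalues close to $E_*$. Put $M=\mathcal U^*H\mathcal U$. If $M(k)s=Es$ and $u=\mathcal U(k)s$, then $\la\nabla M(k)s,s\ra=2\la(D_y+k)u,u\ra$, because $\|\mathcal U(k)s\|$ is constant. By Carath\'eodory's theorem, for $(k,E)$ near $(k_*,E_*)$ we have $0\in\cW(k,E)$ if and only if there are $s_0,\dots,s_n\in\mathbb C^N$ with
$$
\sum_i|s_i|^2=1,\qquad M(k)s_i=Es_i,\qquad\sum_i\la\nabla M(k)s_i,s_i\ra=0 .
$$
These equations define a real analytic set, in which points with $E\ne E_*$ accumulate at a point with $E=E_*$. By the curve selection lemma, it contains an analytic arc on which $E$ is not constant. Differentiate $Ms_i=Es_i$ along the arc, take the scalar product with $s_i$ and sum. This gives $\dot E=\dot k\cdot\sum_i\la\nabla Ms_i,s_i\ra=0$, a contradiction.
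\end{proof}

From here to the end of Subsection \ref{s:main} we fix $\mu\in I$. By compactness, it suffices to prove Theorems \ref{main} and \ref{lap} near $\mu$. Put
$$
\Sigma=\big\{(r,k,v);\ v\in\cW(k,\mu-\varphi(r))\big\},\qquad
\dot G(r,k,v)=v\cdot\partial_rG(r,k)-\nabla\varphi(r)\cdot\partial_kG(r,k).
$$
By \eqref{graph}, $\Sigma$ is closed and $v$ is bounded on $\Sigma$.

\begin{proposition}\label{escape}
There are $X\in C^\infty(\T^*;\R^n)$, $g\in C_0^\infty(\R^n\times\T^*;\R)$ and $c_0\in\,]0,1]$ such that, with $G_0=r\cdot X(k)$ and $G_1=G_0+g$,
$$
v\cdot X(k)>2\quad\text{for }v\in\cW(k,E)\text{ and }E\text{ near }\mu,\qquad\qquad\dot G_1\ge c_0\quad\text{on }\Sigma .
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} The set $\cW(k,\mu)$ is compact, convex and does not contain $0$. So there is a vector $X_k$ with $v\cdot X_k>2$ on it. By \eqref{graph} this persists on $\cW(k',E)$ for $(k',E)$ near $(k,\mu)$, and a partition of unity gives $X$. Since $\varphi$ and $|r|\nabla\varphi$ tend to $0$ at infinity, there is $R_0$ such that $\dot G_0\ge1$ on $\Sigma\cap\{|r|\ge R_0\}$.

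\emph{Step 2.} We claim that for $R\ge R_0$ there is $T_R$ such that, on every trajectory of energy $\mu$,
\begin{equation}\label{sojourn}
|r(t_1)|\le R\ \text{ and }\ |r(t_2)|\le R\quad\Longrightarrow\quad|t_2-t_1|\le T_R .
\end{equation}
On a component of $\{t\in[t_1,t_2];\ |r(t)|>R\}$ the function $G_0$ increases at a rate at least $1$, and $|G_0|\le R\|X\|_\infty$ at both ends. The component thus has length at most $2R\|X\|_\infty$. Hence $|r|\le R'$ on $[t_1,t_2]$, where $R'$ depends only on $R$.

If \eqref{sojourn} failed, Ascoli's theorem would give trajectories converging locally uniformly to a bounded Lipschitz curve $(r,k)$ defined on $\R$. It satisfies $\dot k=-\nabla\varphi(r)$. Fix $t$ and $\eps>0$. By \eqref{graph}, for times close to $t$ the velocities of the approximating curves eventually lie in the closed $\eps$-neighbourhood of $\cW(k(t),\mu-\varphi(r(t)))$. This set is convex, so it contains the difference quotients of $r$ near $t$. The limit curve is therefore a trajectory, contrary to (H3).

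\emph{Step 3.} Let $\overline\Sigma=\Sigma\cup\{\infty\}$ be the one-point compactification. The functions $q=\min(\dot G_0,1)$ and $\dot g$, for $g\in C_0^\infty$, extend continuously by $q(\infty)=1$ and $\dot g(\infty)=0$. It suffices to find $g$ with $q+\dot g>0$ on $\overline\Sigma$.

If there is none, the Hahn--Banach theorem separates the affine space $\{q+\dot g\}$ from the open cone of positive functions in $C(\overline\Sigma)$. We obtain a positive measure $\nu\ne0$ on $\overline\Sigma$ with
$$
\int q\,d\nu\le0,\qquad\int\dot g\,d\nu=0\quad\text{for all }g\in C_0^\infty .
$$
The first inequality shows that $\nu(\Sigma)>0$, and we normalize $\nu(\Sigma)=1$. Let $\nu_0$ be the projection of $\nu|_\Sigma$ to $\R^n\times\T^*$, and let $\bar v(r,k)$ be the conditional mean of $v$. By convexity, $\bar v\in\cW(k,\mu-\varphi(r))$ for $\nu_0$-almost every $(r,k)$. The bounded Borel vector field $b=(\bar v,-\nabla\varphi)$ satisfies $\operatorname{div}(b\nu_0)=0$.

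Embed $\R^n\times\T^*$ in $\R^{3n}$ and apply the superposition principle \cite[Theorem 8.2.1]{AGS}. For every $T$, it gives a probability measure on the absolutely continuous integral curves of $b$ over $[0,T]$, whose marginal at each time is $\nu_0$. By Fubini's theorem almost all these curves are trajectories, and the mean time they spend in $\{|r|\le R\}$ is $T\nu_0(|r|\le R)$. By \eqref{sojourn} this is at most $T_R$. Letting $T\to\infty$ and then $R\to\infty$ gives $\nu_0=0$, a contradiction.
\end{proof}

\subsection{Mourre estimate}\label{s:mourre}

For $j=0,1$, put
$$
A_j=h^{-1}\Op(G_j),\qquad\cL_jT=i[T,A_j].
$$
In Fourier variables, $A_0$ generates the unitary group associated with the flow of $X$. It is therefore essentially self-adjoint on $\mathcal S(\R^n)$. So is $A_1$, since $A_1-A_0$ is bounded.

\begin{proposition}\label{mourreP}
There are $c,C>0$ such that, for small $h$, $j=0,1$ and $u\in H^2(\R^n)$,
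$$
\la(\cL_jP_j)u,u\ra+C\|(P_j-\mu)u\|^2\ge c\|u\|^2 .
$$
\end{proposition}

\begin{proof}
We treat $j=1$; for $j=0$ take $\varphi=0$ and $g=0$. By \eqref{exact} and \eqref{bracket},
$$
\cL_1P_1=2\Op(\partial_rG_1)\cdot D_x-\Op(\nabla\varphi\cdot\partial_kG_1)+\cO_{L^2\to L^2}(h).
$$
Put $M(r,k)=2\partial_rG_1\cdot(D_y+k)-\nabla\varphi\cdot\partial_kG_1$. We claim that, for some $C$ and all $r,k$ and $u\in H^2(\T)$,
\begin{equation}\label{fibre}
\la M(r,k)u,u\ra+C\|(H(k)+\varphi(r)-\mu)u\|^2\ge\tfrac{c_0}2\|u\|^2 .
\end{equation}
Otherwise there are $r_m$, $k_m$ in a fundamental domain, and unit vectors $u_m$ violating \eqref{fibre} with $C=m$. Let $f_m=(H(k_m)+\varphi(r_m)-\mu)u_m$. Since $|\la Mu_m,u_m\ra|\le C'(1+\|f_m\|)$, we have $f_m\to0$, and $u_m$ is bounded in $H^2$. Along a subsequence, $u_m\to u$ in $H^1$, $k_m\to k$, and either $r_m\to r$ or $|r_m|\to\infty$. Put $v=2\la(D_y+k)u,u\ra$. In the first case $(r,k,v)\in\Sigma$ and $\la Mu_m,u_m\ra\to\dot G_1(r,k,v)\ge c_0$. In the second, $v\in\cW(k,\mu)$ and $\la Mu_m,u_m\ra\to v\cdot X(k)>2$. Both are contradictions, and \eqref{fibre} follows.

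We now freeze the slow variable. Take a real $\theta\in C_0^\infty(\R^n)$ with $\|\theta\|_{L^2}=1$, and set
$$
\theta_h(s)=h^{-n/4}\theta(h^{-1/2}s),\qquad u_r(x)=\theta_h(hx-r)u(x).
$$
Then $\int\la u_r,w_r\ra\,dr=\la u,w\ra$ and $(Vu)_r=Vu_r$. In $L^2$ norm, $|s|\theta_h=\cO(h^{1/2})$, $(h\partial)^\alpha\theta_h=\cO(h^{|\alpha|/2})$ and $\theta_h(\cdot+h\gamma)-\theta_h=\cO(h^{1/2}|\gamma|)$. Using these bounds in each term of \eqref{op}, we get for $a\in S^0$ and $|\alpha|\le2$
$$
\int\big\|(\Op(a)D^\alpha u)_r-a(r,D_x)D^\alpha u_r\big\|^2dr\le Ch\|u\|_{H^2}^2 .
$$
Consequently $\la(\cL_1P_1)u,u\ra+C\|(P_1-\mu)u\|^2$ equals
$$
\int\Big(\la M_ru_r,u_r\ra+C\|(P_0+\varphi(r)-\mu)u_r\|^2\Big)dr+\cO(h^{1/2})\|u\|_{H^2}^2,
$$
where $M_r=2\partial_rG_1(r,D_x)\cdot D_x-\nabla\varphi(r)\cdot\partial_kG_1(r,D_x)$. For fixed $r$ this operator is periodic, with Bloch fibres $M(r,k)$. By \eqref{fibre} the integral is at least $\frac{c_0}2\|u\|^2$. Since $\|u\|_{H^2}\le C'(\|(P_1-\mu)u\|+\|u\|)$, the error is absorbed by increasing $C$.
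\end{proof}

It is convenient to pass to bounded operators. Fix $E_0$ with $P_j+E_0\ge1$ and $\mu+E_0\ge1$, and put
$$
\psi(t)=-(t+E_0)^{-n},\qquad Q_j=(P_j+E_0)^{-1},\qquad K_j=\psi(P_j)=-Q_j^n,\qquad\mu_*=\psi(\mu).
$$

\begin{lemma}\label{K}
For small $h$, $j=0,1$ and all $l\ge0$:
\begin{itemize}
\item[(i)] $\|\cL_j^lK_j\|\le C_l$;
\item[(ii)] $\cL_jK_j+C(K_j-\mu_*)^2\ge c$, for some $c,C>0$;
\item[(iii)] $\big\|[\cL_j^lK_j]_0^1\big\|_1\le C_lh^{-n}$, and $(A_1-A_0)\cL_1^lK_1$ is of trace class.
\end{itemize}
Only {\rm(iii)} uses $\delta>n$ rather than $\delta>0$.
\end{lemma}

\begin{proof}
Let $\mathcal D^m$ be the space of operators $\sum_{|\alpha|\le1}\Op(a_\alpha)D^\alpha$ with $a_\alpha\in S^m$. By \eqref{exact} and \eqref{bracket}, $\cL_j$ preserves $\mathcal D^m$, $\cL_jP_j\in\mathcal D^0$, and $\cL_1-\cL_0$ maps $P_1$ and $\mathcal D^0$ into $\mathcal D^{-\delta}$. By induction,
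$$
\cL_j^lP_j\in\mathcal D^0\quad(l\ge1),\qquad[\cL_j^lP_j]_0^1\in\mathcal D^{-\delta}\quad(l\ge0).
$$
By elliptic regularity and commutation with the weight, $Q_j:H^{s,t}\to H^{s+2,t}$ is uniformly bounded. On the core $\mathcal S(\R^n)$ we have $\cL_jQ_j=-Q_j(\cL_jP_j)Q_j$. Hence $\cL_j^lK_j$ is a linear combination, with coefficients independent of $j$, of products of $n+d$ factors $Q_j$ and $d$ factors $\cL_j^{l'}P_j$ with $l'\ge1$, where $0\le d\le l$. Such a product maps $L^2$ to $H^{2n}$. This gives (i) and, by \eqref{tracenorm}, the second part of (iii).

Expand $[\cL_j^lK_j]_0^1$ as a telescoping sum, using $Q_1-Q_0=-Q_1\varphi(hx)Q_0$. Each term contains a factor in $\mathcal D^{-\delta}$, so it is uniformly bounded from $L^2$ to $H^{2n,\delta}$. Now \eqref{tracenorm} gives (iii).

Let $\Pi$ be the spectral projection of $P_j$ on $[\mu-\eta,\mu+\eta]$. Since $\cL_jK_j=\sum_{d=1}^nQ_j^d(\cL_jP_j)Q_j^{n+1-d}$,
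$$
\Pi(\cL_jK_j)\Pi=n(\mu+E_0)^{-n-1}\,\Pi\big(\cL_jP_j+\cO(\eta)\big)\Pi\ge c'\,\Pi
$$
for small $\eta$, by Proposition \ref{mourreP}. As $\cL_jK_j$ is bounded, $\cL_jK_j\ge c'/2-C(1-\Pi)$. Finally $1-\Pi\le C(K_j-\mu_*)^2$, which proves (ii).
\end{proof}

\subsection{Limiting absorption theorem}\label{s:lap}

We use the following case of \cite[Theorem 2.2]{JMP}. Let $\mathbf K$ and $\mathbf A$ be self-adjoint. Suppose that all iterated commutators of $\mathbf K$ with $\mathbf A$ are bounded, and that $i[\mathbf K,\mathbf A]\ge c>0$ on the spectral subspace $|\mathbf K|\le1$. Then, for $\alpha>l-\frac12$, the operator $\la\mathbf A\ra^{-\alpha}(\mathbf K-it)^{-l}\la\mathbf A\ra^{-\alpha}$ is bounded uniformly in $t\in\R\setminus\{0\}$, and has limits as $t\to\pm0$.

Take any sequence of small numbers $h_m$ and any sequence of non-real $z_m$ close to $\mu$. By Lemma \ref{K} (i) and (ii), the theorem applies to
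$$
\mathbf K=\bigoplus_mh_m^{-1}\big(K_1-\Re\psi(z_m)\big),\qquad\mathbf A=\bigoplus_mh_mA_1,
$$
where the $m$-th summands are taken at $h=h_m$. As the sequences are arbitrary,
$$
\big\|\la hA_1\ra^{-\alpha}(K_1-\psi(z))^{-l}\la hA_1\ra^{-\alpha}\big\|\le Ch^{-l}
$$
for non-real $z$ near $\mu$, and the boundary values exist. Since $G_1\in S^1$, the operator $\la hA_1\ra^\alpha\la hx\ra^{-\alpha}$ is uniformly bounded for even integers $\alpha\ge0$, hence for all $\alpha\ge0$ by interpolation. Finally,
$$
(P_1-z)^{-1}=\Big(\sum_{d=1}^n(z+E_0)^{d-n-1}Q_1^d\Big)(K_1-\psi(z))^{-1},
$$
and $Q_1$ is uniformly bounded on $H^{0,-\alpha}$. Theorem \ref{lap} follows. \hfill$\square$

\subsection{Proof of the pointwise expansion at non-trapping energies}\label{s:main}

Fix $m\in\mathbb N$, let $N=m+3$, and define for $\eps\ge0$
$$
K_j(\eps)=\sum_{l=0}^N\frac{(-i\eps)^l}{l!}\,\cL_j^lK_j .
$$
With $c,C$ as in Lemma \ref{K} (ii), choose $\eta>0$ such that $8C\eta^2\le c/4$. Let $\Im z>0$ and $|z-\mu_*|\le\eta$. For $F=(K_j(\eps)-z)u$ and $\eps\le1$ we have
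\begin{gather*}
-\Im\la F,u\ra\ge(\Im z+c\eps-C_N\eps^2)\|u\|^2-C\eps\|(K_j-\mu_*)u\|^2,\\
\|(K_j-\mu_*)u\|\le\|F\|+(\eta+C_N\eps)\|u\|.
\end{gather*}
Thus there is $\eps_N>0$, independent of $h$, such that for $\eps\le\eps_N$
$$
(\Im z+c\eps/2)\|u\|^2\le\|F\|\|u\|+2C\eps\|F\|^2 .
$$
The same holds for the adjoint. So $\cR_j=(K_j(\eps)-z)^{-1}$ exists, and by Lemma \ref{K} (iii),
\begin{equation}\label{Rj}
\|\cR_j\|\le C(\eps+\Im z)^{-1},\qquad\|\cR_1-\cR_0\|_1\le Ch^{-n}(\eps+\Im z)^{-2}.
\end{equation}

Put $\sigma(z,\eps)=\tr(\cR_1-\cR_0)$. From $\partial_\eps K_j(\eps)=-i\cL_jK_j(\eps)+i\frac{(-i\eps)^N}{N!}\cL_j^{N+1}K_j$ we get
\begin{equation}\label{deps}
\partial_\eps\cR_j=-i\cL_j\cR_j-i\frac{(-i\eps)^N}{N!}\,\cR_j(\cL_j^{N+1}K_j)\cR_j .
\end{equation}
The operator $[\cL_j\cR_j]_0^1=-[\cR_j(\cL_jK_j(\eps))\cR_j]_0^1$ is of trace class by Lemma \ref{K} (iii). We claim that its trace vanishes. With $S=\cR_1-\cR_0$ and $B=A_1-A_0$, we have
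$$
[\cL_j\cR_j]_0^1=\cL_0S+i[\cR_1,B],\qquad z[\cR_1,B]=[K_1(\eps)\cR_1,B].
$$
By Lemma \ref{K} (iii), $BK_1(\eps)$ and $K_1(\eps)B$ are of trace class. Hence both products in the last commutator are of trace class, and they have the same trace \cite[Corollary 3.8]{Si}. It follows that $\cL_0S$ is of trace class too. Taking traces in
$$
e^{-iA_0}Se^{iA_0}-S=\int_0^1e^{-isA_0}(\cL_0S)e^{isA_0}\,ds
$$
gives $\tr\cL_0S=0$. The claim is proved.

So only the last term of \eqref{deps} contributes to $\partial_\eps\sigma$. Differentiate it $m$ times in $z$ and expand the difference as a telescoping sum. By \eqref{Rj} and Lemma \ref{K},
$$
|\partial_\eps\partial_z^m\sigma(z,\eps)|\le Ch^{-n}\eps^{N-m-3}=Ch^{-n},\qquad|\partial_z^m\sigma(z,\eps_N)|\le Ch^{-n}.
$$
Integrating in $\eps$, we find that $\sigma(z)=\tr[(K_j-z)^{-1}]_0^1$ satisfies
$$
|\partial_z^m\sigma(z)|\le C_mh^{-n}\qquad\text{for }\Im z>0,\ |z-\mu_*|\le\eta .
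$$
Neither $\eta$ nor the range of $h$ depends on $m$. The Helffer--Sj\"ostrand formula and Green's formula give $\tr[f(K_j)]_0^1=\frac1\pi\int f(t)\,\Im\sigma(t+i0)\,dt$ for $f$ supported near $\mu_*$. Therefore
$$
\xi_h'(E)=-\frac1\pi\,\psi'(E)\,\Im\sigma(\psi(E)+i0)
$$
for $E$ in a fixed neighbourhood of $\mu$, and $h^n\xi_h'$ is bounded in $C^\infty$ there. Lemma \ref{interpolation} gives Theorem \ref{main}. \hfill$\square$

\subsection{Proof of the pointwise expansion at trapping energies}\label{s:criterion}

From now on $V=0$ and $\varphi\in C_0^\infty$. Put $\widetilde\varphi=\varphi+\frac12r\cdot\nabla\varphi$. We start from the classical identity (see \cite{RT})
\begin{equation}\label{virial}
\tr[f(\sP)-f(\sP_0)]=\tr\big(\widetilde\varphi\,f_1(\sP)\big),\qquad f\in C_0^\infty(]0,\infty[),\quad f_1(\mu)=f(\mu)/\mu .
\end{equation}
To obtain it, take $F\in C_0^\infty(\R)$ with $F'=f_1$ near $[\inf\varphi,\infty[$. By dilation, the trace of $F\big(e^{2s}(\sP_0+e^{-2s}\varphi(e^{-s}\cdot))\big)-F(e^{2s}\sP_0)$ does not depend on $s$. Its derivative at $s=0$ gives \eqref{virial}.

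Let $f$ be real, smooth and supported in the interior of $I$. Put $U(t)=e^{-it\sP/h}$ and $Z(t)=\tr\big(\widetilde\varphi f_1(\sP)U(t)\big)$. By \eqref{virial}, $-Z(hs)$ is the Fourier transform of $f\xi_h'$ at $s$, and $Z(-t)=\overline{Z(t)}$. In view of Lemma \ref{interpolation}, Theorem \ref{criterion} follows from
\begin{equation}\label{goal}
|Z(t)|\le C_Nh^{-n}\la t/h\ra^{-N}\qquad\text{for all }t\ge0\text{ and all }N.
\end{equation}
Choose $\vartheta<1/2$ and $\kappa'$ with $\kappa<\kappa'<\vartheta\beta$. By (T2), the flow has no fixed or periodic point in $p^{-1}(I)$. In particular $dp\ne0$ there.

\smallskip
\emph{Short times.} Modulo $\cO(h^\infty)$ in trace norm, $\widetilde\varphi f_1(\sP)$ is an $h$-pseudodifferential operator whose symbol is supported in a fixed compact subset of $p^{-1}(I)$. For $0\le t\le t_0$, with $t_0<1$ small, the WKB construction \cite[Chapter 10]{DS} gives
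$$
Z(t)=(2\pi h)^{-n}\iint e^{-it(p(r,k)+\cO(t))/h}a(t,r,k;h)\,dr\,dk+\cO(h^\infty).
$$
Here the $\cO(t)$ is real and holds in $C^\infty$, and $a$ is bounded in $C_0^\infty(\{dp\ne0\})$. Integration by parts gives \eqref{goal}.

\smallskip
\emph{Intermediate times: $t_0\le t\le h^{-\kappa'}$.} Let $e_\rho$ be the normalized Gaussian coherent state centred at $\rho\in\R^{2n}$. The map $Tu(\rho)=(2\pi h)^{-n/2}\la u,e_\rho\ra$ is an isometry into $L^2(\R^{2n})$. Writing $\widetilde\varphi f_1(\sP)$ in anti-Wick form, we have
$$
Z(t)=(2\pi h)^{-n}\int b(\rho;h)\,\la U(t)e_\rho,e_\rho\ra\,d\rho+\cO(h^\infty),
$$
with $b$ bounded and supported in a fixed compact subset of $p^{-1}(I)$. The derivatives of $p$ of order at least two are bounded. So we have the standard wave packet estimate (see \cite[Section 4]{KT}, applied to $h^{-1}p(h^{1/2}\cdot)$)
\begin{equation}\label{packet}
|\la U(\tau)e_\rho,e_{\rho'}\ra|\le C_N\big\la h^{-1/2}(\Phi^\tau(\rho)-\rho')\big\ra^{-N},\qquad|\tau|\le2,\quad\rho,\rho'\in\R^{2n}.
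\end{equation}
Put $\eps=h^\vartheta$, $m=\max(1,\lfloor t\rfloor)$ and $\tau=t/m$. Fix $\rho\in\supp b$. Let $\Omega_0=\{\rho\}$, and let $\Omega_{i+1}$ be the open $\eps$-neighbourhood of $\Phi^\tau(\Omega_i)$. Since $\Phi^\tau$ preserves volume, \eqref{packet} and Schur's test give, uniformly in $i$, $\rho$ and $t$,
$$
\|1_{\Omega_1^c}TU(\tau)e_\rho\|=\cO(h^\infty),\qquad\|1_{\Omega_{i+1}^c}TU(\tau)T^*1_{\Omega_i}\|=\cO(h^\infty).
$$
As $TU(\tau)T^*$ is a contraction, the errors add up, and $\|1_{\Omega_m^c}TU(t)e_\rho\|\le m\,\cO(h^\infty)=\cO(h^\infty)$.

For small $h$, the set $\Omega_m$ does not meet the ball $B(\rho,\eps)$. For $t\le1$ this follows by compactness from the absence of periodic points. For $t\ge1$, a common point would give a closed $2\eps$-chain starting at $\rho$, of length $m\le h^{-\kappa'}\le(2\eps)^{-\beta}$, contrary to (T2). Since $Te_\rho$ is $\cO(h^\infty)$ in $L^2$ outside this ball, $Z(t)=\cO(h^\infty)$. This is \eqref{goal}, because $t/h\le h^{-1-\kappa'}$.

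\smallskip
\emph{Long times: $t\ge h^{-\kappa'}$.} We use resolvent identities of the type found in \cite{Vo}. Take real $\chi_1,\chi\in C_0^\infty$ with $\chi_1=1$ near $\supp\varphi$ and $\chi=1$ near $\supp\chi_1$. Let $Y=[\sP_0,\chi_1]$, $\cR=(\sP-z)^{-1}$ and $\cR^0=(\sP_0-z)^{-1}$. Then
$$
(1-\chi_1)\cR=\cR^0(1-\chi_1-Y\cR),\qquad\cR(1-\chi_1)=(1-\chi_1+\cR Y)\cR^0 .
$$
Insert $1=\chi_1(2-\chi_1)+(1-\chi_1)^2$ in $\partial_z\cR=\cR^2$. For $\cR_\chi=\chi\cR\chi$ this gives
$$
\partial_z\cR_\chi=\cR_\chi\,\chi_1(2-\chi_1)\,\cR_\chi+(1-\chi_1+\cR_\chi Y)\,\partial_z(\chi\cR^0\chi)\,(1-\chi_1-Y\cR_\chi).
$$
For fixed $h$ both cut-off resolvents continue analytically across $]0,\infty[$, so we may take $z=\mu+i0$. In semiclassical Sobolev spaces, $\partial_\mu^l(\chi\cR^0\chi)$ is $\cO(h^{-1-l})$ from $H_h^{-1}$ to $H_h^1$, and $Y$ is $\cO(h)$ from $H_h^s$ to $H_h^{s-1}$. By (T1), Leibniz' rule and induction on $l$,
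$$
\|\partial_\mu^l\cR_\chi(\mu+i0)\|\le C_lh^{-(1+\kappa)(l+1)},\qquad\mu\in I .
$$
Let $S(t)=\chi f_1(\sP)U(t)\chi$. Stone's formula and integration by parts give
$$
\|S(t)\|\le C_lh^{-1-\kappa}(h^{-\kappa}/t)^l\qquad\text{for all }l.
$$
In our range $h^{-1}\le t^{1/\kappa'}$ and $h^{-\kappa}/t\le t^{\kappa/\kappa'-1}$. Hence $\|S(t)\|=\cO((t/h)^{-N})$ for all $N$. Moreover $S(t)$ is a product of two operators of trace norm $\cO(h^{-n})$, so its singular values satisfy $\sum_is_i^{1/2}=\cO(h^{-n})$. Therefore
$$
|Z(t)|\le C\|S(t)\|_1\le Ch^{-n}\|S(t)\|^{1/2}.
$$
This completes the proof of \eqref{goal} and of Theorem \ref{criterion}. \hfill$\square$

\subsection{The converse problem}\label{s:converse}

\begin{proof}[Proof of Theorem \ref{converse} a)]
Let $u_\pm(r,\mu)$ be the two scattering solutions with incoming amplitude $1$. Outside an interval containing $\supp\varphi$, they satisfy $|u_\pm|+|hu_\pm'|\le C$. The spectral density $E'(\mu)$ of $\sP$ has the kernel $(4\pi h\sqrt\mu)^{-1}\sum_\pm u_\pm(r)\overline{u_\pm(r')}$. Every solution of $\sP u=\mu u$ satisfies
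$$
\frac d{dr}\Big(r|hu'|^2+r(\mu-\varphi)|u|^2-h^2\Re(u'\bar u)\Big)=2(\mu-\widetilde\varphi)|u|^2 .
$$
Integrate over a large interval $[-R,R]$, with indicator function $1_R$, and use \eqref{virial}. We obtain
$$
\tr\big(1_RE'(\mu)1_R\big)=-\xi_h'(\mu)+\cO(h^{-1})=\cO(h^{-1}),\qquad\mu\in I .
$$
This operator is non-negative, so its norm is $\cO(h^{-1})$. By Plancherel's theorem, for $f\in C_0^\infty$ supported in $I$,
$$
\int_\R\|1_RU(t)f(\sP)u\|^2dt\le C\|u\|^2 .
$$
Suppose that $\rho$ lies on a trajectory contained in $\{|r|<R\}$, with $f(p(\rho))=1$. For $u=e_\rho$ the integrand tends to $1$ as $h\to0$, for each $t$, by Egorov's theorem. This contradicts Fatou's lemma.
\end{proof}

We now construct the potential of part b). Let $n\ge3$, and write $r=(x,y)$ and $k=(\zeta,\eta)$ in $\R\times\R^{n-1}$. Let $\omega_j$ be the square root of the $j$-th prime, $1\le j\le n-1$. Fix three smooth functions:
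\begin{itemize}
\item $F_0$ on $\R$, with support $[-3,2]$ and equal to $1-x^3/3$ on $[-1,1]$, such that $F_0'>0$ on $]-3,-2[$ and $F_0'<0$ on $]-2,2[\,\setminus\{0\}$;
\item $\chi_0\in C_0^\infty(]-1,1[)$, real and equal to $1$ on $[-\frac12,\frac12]$;
\item $\theta\in C_0^\infty(\R^{n-1};[0,1])$, a non-increasing function of $|y|$, equal to $1$ for $|y|\le1$, with $\nabla\theta\ne0$ where $0<\theta<1$.
\end{itemize}
Take $\eps_0>0$ small, then $\ell>0$ small, and put
$$
\mathcal B=\{y;\ \omega_j|y_j|\le\ell\text{ for all }j\},\qquad I=\big[1+\tfrac54\ell^2,\ 1+\tfrac74\ell^2\big]\subset\,\big]1,\tfrac43\big[ .
$$
Choose $q,w\in C^\infty(\R^{n-1};[0,\eps_0])$, constant for $|y|\ge\frac12$, such that $q=\sum_j\omega_j^2y_j^2$ near $\mathcal B$ and $w^{-1}(0)=\mathcal B$. Define
\begin{equation}\label{example}
\varphi(x,y)=\theta(y)F(x,y),\qquad F(x,y)=F_0(x)+\chi_0(x)\big(q(y)-x\,w(y)\big).
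\end{equation}
For small $\eps_0$ we have $F\ge0$, and $\partial_xF<0$ for $\frac12\le|x|\le1$. For $|x|\le\frac12$ we have $\partial_xF=-x^2-w$. Hence
\begin{equation}\label{monotone}
(x+2)\,\partial_x\varphi\le0\ \text{ everywhere},\qquad y\cdot\nabla_y\varphi\le0\ \text{ for }|y|\ge\tfrac12 .
\end{equation}
Put $\alpha_j=\eta_j+i\omega_jy_j$.

\begin{lemma}\label{trapped}
The union of the bounded trajectories in $p^{-1}(I)$ is
$$
\mathcal K=\Big\{x=\zeta=0,\quad|\alpha_j|\le\ell\text{ for all }j,\quad1+\sum_j|\alpha_j|^2\in I\Big\}.
$$
Every energy in $I$ is trapping. At each point of $\mathcal K$, at least two indices satisfy $|\alpha_j|^2\ge\ell^2/(4n)$.
\end{lemma}

\begin{proof}
By \eqref{monotone}, $(x+2)^2$ and $\max(|y|^2,\frac14)$ are convex functions of time. On a bounded trajectory they are constant. The first fact gives $\zeta=0$ and $\partial_x\varphi=0$. By the second, either $|y|\le\frac12$ for all times, or the trajectory is an equilibrium with $|y|>\frac12$. In the latter case $\varphi>0$ and $F\nabla\theta=0$. In both cases $\theta=1$, and therefore $\partial_xF=0$, along the trajectory.

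The case $x=-2$ is excluded because $F_0(-2)>\frac43$. The case $x\notin\,]-3,2[$ is excluded because the motion would be free. There remains $x=0$ and $y(t)\in\mathcal B$ for all $t$. Then $\dot\alpha_j=2i\omega_j\alpha_j$, and $y$ stays in $\mathcal B$ exactly when $|\alpha_j|\le\ell$ for all $j$. Conversely, all these motions are trajectories. The last two assertions follow from $n-1\ge2$ and $\frac54\ell^2\le\sum_j|\alpha_j|^2\le\frac74\ell^2$.
\end{proof}

\begin{lemma}\label{chains}
Hypothesis {\rm(T2)} holds for every $\beta<1/2$.
\end{lemma}

\begin{proof}
Suppose that there are closed $\eps$-chains $\rho_i=(r_i,k_i)$ starting in $p^{-1}(I)$, with $\eps\to0$ and $m^2\eps\to0$. Extend them periodically. Each jump changes the energy by $\cO(\eps)$, so $p(\rho_i)=p(\rho_0)+o(1)$ and the velocities are bounded.

Take $R$ so large that a point of the chain with $|r|>R$ moves freely for a time $2$. Consider at most $m$ consecutive points $\rho_i,\rho_{i+1},\dots$ in $\{|r|>R\}$. Their momenta are $k_i+o(1)$, and $|k_i|^2\ge1-o(1)$. So $r\cdot k_i$ increases by at least $1$ at each step. Thus the chain cannot stay in $\{|r|>R\}$, and each excursion into this set has $\cO(1)$ steps. The chains therefore lie in a fixed compact set. They approximate trajectories on bounded time intervals, so all their limit points belong to $\mathcal K$.

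For small $\eps$, the arcs $\Phi^s(\rho_i)$, $0\le s\le\tau$, are thus close to $\mathcal K$. There the equations of motion give
$$
\dot\zeta=x^2+w(y),\qquad\dot\alpha_j=2i\omega_j\alpha_j+x\,\partial_jw(y).
$$
Since the chain is closed, the first equation shows that the integral of $x^2+w$ over all the arcs is at most $m\eps$. As $w\ge0$, we have $|\nabla w|^2\le Cw$, so $|x\nabla w|\le C(x^2+w)$. With $t=m\tau$, the second equation now gives
$$
|e^{2i\omega_jt}-1|\,|\alpha_j(\rho_0)|=\cO(m\eps).
$$
By Lemma \ref{trapped} there are two indices $j\ne l$ and integers $N_j,N_l$ such that
$$
\omega_jt=\pi N_j+\cO(m\eps),\qquad\omega_lt=\pi N_l+\cO(m\eps),\qquad1\le N_j,N_l\le Cm .
$$
Then $\omega_l^2N_j^2-\omega_j^2N_l^2=\cO(m^2\eps)$ tends to $0$. But it is a non-zero integer, since $\omega_j^2$ and $\omega_l^2$ are distinct primes.
\end{proof}

The operator in the next lemma is the multiplier of \cite{CM}, without its cut-offs. We need the second inequality to handle the coupling $xw(y)$.

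\begin{lemma}\label{multiplier}
There are uniformly bounded self-adjoint operators $\mathsf G=\mathsf G_h$ on $L^2(\R_x)$, preserving $\mathcal S(\R)$, such that on $\mathcal S(\R)$
$$
\tfrac ih\big[h^2D_x^2-\tfrac13x^3,\mathsf G\big]\ge c\,h^{1/5},\qquad0\le i[-x,\mathsf G]\le Ch^{2/5}.
$$
\end{lemma}

\begin{proof}
Let $\hbar\in\,]0,1[$ be a small constant. Put $L=(h/\hbar)^{2/5}$ and $x=LX$, so that $h^2D_x^2-\frac13x^3=L^3(\hbar^2D_X^2-\frac13X^3)$. Denote by $a^w$ the $\hbar$-Weyl quantization of $a(X,\Xi)$, and set
$$
\Lambda(t)=\int_0^t\la s\ra^{-4/3}ds,\qquad\Lambda_+(t)=1+\int_{-\infty}^t\la s\ra^{-4/3}ds,\qquad\mathsf G=\big(\Lambda_+(X)\Lambda(\Xi)\big)^w .
$$
The expansion of the first commutator terminates, and its last term is a multiple of $\hbar^2\Lambda_+(X)\Lambda'''(\Xi)$. Thus the left side of the first inequality equals $L^{1/2}(a^w+\cO(\hbar^2))$, where
$$
a=a_1+a_2,\qquad a_1=2\,\Xi\Lambda(\Xi)\la X\ra^{-4/3},\qquad a_2=X^2\Lambda_+(X)\la\Xi\ra^{-4/3}.
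$$
We have $a\ge c(1-e^{-X^2-\Xi^2})$. This is clear if $|X|\le1$ or $|\Xi|\le1$, and otherwise $a_1^{4/3}a_2\ge c'|X|^{2/9}\ge c'$. The difference of the two sides is a symbol of weight $\la X\ra^2\la\Xi\ra^2$ for the metric $\la X\ra^{-2}dX^2+\la\Xi\ra^{-2}d\Xi^2$. By the Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho}, its quantization is at least $-C\hbar^2$. By Mehler's formula, $\|(e^{-X^2-\Xi^2})^w\|=(1+\hbar)^{-1}$. So $a^w\ge c\hbar/2-C\hbar^2$, which gives the first inequality once $\hbar$ is fixed small enough. For the second,
$$
i[-x,\mathsf G]=L\hbar\big(\Lambda_+(X)\la\Xi\ra^{-4/3}\big)^w=L\hbar\,\la\hbar D_X\ra^{-2/3}\big(\Lambda_+(X)+\cO(\hbar)\big)\la\hbar D_X\ra^{-2/3},
$$
and $\Lambda_+$ is bounded and at least $1$.
\end{proof}

\begin{lemma}\label{resolvent}
Hypothesis {\rm(T1)} holds with $\kappa=1/5$.
\end{lemma}

\begin{proof}
Let the ball $\{|r|<R\}$ contain $\supp\varphi$, and let $f$ be smooth and supported in it. For $\mu\in I$ put
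$$
u=(\sP-\mu-i0)^{-1}f,\qquad\mathsf N=\|\la r\ra^{-3/2}u\|,\qquad\mathcal E=h^{-1}\|f\|\mathsf N+h^{-2}\|f\|^2+h^2\mathsf N^2 .
$$
We must show that $\mathsf N\le Ch^{-6/5}\|f\|$.

\emph{Near infinity.} Let $\Psi$ be smooth, radial and convex, zero for $|r|\le R$, with $\Psi''\ge c\la r\ra^{-3}$ for $|r|\ge R+1$ and $\Psi-\la r\ra$ constant for large $|r|$. For $A=\frac12(\nabla\Psi\cdot hD+hD\cdot\nabla\Psi)$ we have
$$
\tfrac ih[\sP,A]=2\,hD\cdot\Psi''hD-\tfrac12h^2\Delta^2\Psi .
$$
Let $u_\eps=(\sP-\mu-i\eps)^{-1}f$ with $0<\eps\le1$. Since $Af=0$,
$$
\la i[\sP,A]u_\eps,u_\eps\ra=2\eps\la Au_\eps,u_\eps\ra\le C\eps\|u_\eps\|_{H_h^1}^2\le C|\la f,u_\eps\ra| .
$$
Letting $\eps\to0$, we get $\int_{|r|\ge R+1}\la r\ra^{-3}|h\nabla u|^2\le C\mathcal E$. Next multiply the equation by $\Theta\bar u$, where $\Theta\ge0$ is smooth, supported in $\{|r|\ge R+1\}$ and equal to $\la r\ra^{-3}$ for $|r|\ge R+2$. This gives $\mu\int\Theta|u|^2=\int\Theta|h\nabla u|^2-\frac12h^2\int(\Delta\Theta)|u|^2$, hence
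\begin{equation}\label{exterior}
\int_{|r|\ge R+2}\la r\ra^{-3}|u|^2\le C\mathcal E .
\end{equation}

\emph{Away from the trapped set.} By Lemma \ref{trapped}, each point of $p^{-1}(I)$ which does not lie over $\{0\}\times\mathcal B$ reaches $\{|r|>R+2\}$ in one of the two directions of time. The semiclassical elliptic and propagation estimates \cite[Appendix E]{DyZw} bound $u$ microlocally near a point by its norm near any other point of the same trajectory, plus $Ch^{-1}\|f\|+\cO(h^\infty)\mathsf N$. With \eqref{exterior} they give
\begin{equation}\label{away}
\|\chi_2u\|_{H_h^1}^2\le C\mathcal E\qquad\text{for every }\chi_2\in C_0^\infty(\R^n)\text{ vanishing near }\{0\}\times\mathcal B .
\end{equation}

\emph{Near the trapped set.} Let $\chi\in C_0^\infty(\{|x|<\frac12,\ |y|<1\})$ be equal to $1$ near $\{0\}\times\mathcal B$, and put $v=\chi u\in C_0^\infty$. Near $\supp\chi$, the operator $\sP$ coincides with
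$$
\big(h^2D_x^2-\tfrac13x^3\big)-x\,w(y)+\big(h^2D_y^2+1+q(y)\big).
$$
The last term commutes with $\mathsf G$, and $w\ge0$. So Lemma \ref{multiplier} gives
$$
c\,h^{1/5}\|v\|^2\le\tfrac2h\big|\la\chi f+[\sP,\chi]u,\ \mathsf Gv\ra\big| .
$$
Take $\chi_2$ as in \eqref{away}, real and equal to $1$ near $\supp\nabla\chi$. Then $\|[\sP,\chi]u\|\le Ch\mathcal E^{1/2}$. Since $\|[e^{isx},\mathsf G]\|\le|s|\,\|[x,\mathsf G]\|$, a Fourier transform in $x$ gives $\|[\chi_2,\mathsf G]\|\le Ch^{2/5}$. Hence $\|\chi_2\mathsf Gv\|\le C\mathcal E^{1/2}+Ch^{2/5}\mathsf N$, and
$$
h^{1/5}\|v\|^2\le C\mathcal E+Ch^{4/5}\mathsf N^2 .
$$
By \eqref{exterior} and \eqref{away}, $\mathsf N^2\le C(\|v\|^2+\mathcal E)$. For small $h$ we conclude that $h^{1/5}\mathsf N^2\le C\big(h^{-1}\|f\|\mathsf N+h^{-2}\|f\|^2\big)$, which gives $\mathsf N\le Ch^{-6/5}\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} b)]
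By Lemmas \ref{chains} and \ref{resolvent}, the potential \eqref{example} satisfies the hypotheses of Theorem \ref{criterion} with $\kappa=\frac15$ and $\beta=\frac9{20}>2\kappa$. The complete expansion therefore holds on every compact interval in the interior of $I$. All these energies are trapping by Lemma \ref{trapped}.
\end{proof}

\end{document}
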